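\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\AA{\mathbb A}
\def\BB{\mathbb B}
\def\Qc{\mathcal Q}
\def\Cc{\mathcal C}
\def\pp{\mathsf p}
\def\mint{\mathop{\,\rlap{-}\!\!\int}\nolimits}
\DeclareMathOperator{\dv}{div}
\newcommand{\hyp}[2]{$(\mathbf{H}_{#1}^{#2})$}

\begin{document}

\title{\bf A tangential approach to Lipschitz regularity for layered variational problems with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar minimizers of integrals such as $\int|Du|^{\pp(x)}$ and $\int|Du|^p+a(x)|Du|^q$ when the growth of the integrand changes from one layer of the domain to the next. The layers are the level sets of a $W^{2,\infty}$ function. The integrand is Lipschitz continuous along them and only measurable across them. We prove that local minimizers are locally Lipschitz continuous in every dimension, with no restriction on the gap between the exponents and without assuming that they are bounded. This applies in particular to the transmission problem of Acerbi and Fusco, in which the exponent jumps across a hypersurface. The proof adapts a method from regional optimal control: we regularize and differentiate in the tangent variables only, and then control the normal derivative by the tangential ones.
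\end{abstract}

\noindent{\bf Key-words}: Nonstandard growth, discontinuous exponent, transmission problem, Lipschitz regularity.\\
{\bf AMS Class. No}: 49N60, 35B65, 35J92, 35R05.

\section{Introduction}

Barles, Briani and Chasseigne \cite{BBC} devised a method for Hamilton--Jacobi--Bellman equations which are discontinuous across a hypersurface. This article carries it over to a question in the calculus of variations: is the gradient of a minimizer bounded when the growth exponent of the integrand is discontinuous? We have three goals: $(i)$ to answer this question when the exponent jumps across one smooth interface; $(ii)$ to allow infinitely many interfaces, and even a merely measurable dependence across them; $(iii)$ to do so with no bound on the size of the jumps.

Let us first recall what the classical theory gives for the two model integrals
\begin{equation}\label{models}
\int_\Omega|Du|^{\pp(x)}\,dx\,,\qquad\int_\Omega\big(|Du|^p+a(x)|Du|^q\big)\,dx\,,
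\end{equation}
where $\Omega\subset\R^N$, $1<p\le\pp(x)\le q$ and $a\ge0$. In that theory, variations of the growth have to be compensated by continuity in $x$. For the first integral one requires at least a logarithmic modulus of continuity for $\pp$ (\cite{Zh2,AM}). For the second one, with $a\in C^{0,\alpha}$, one requires $q/p\le1+\alpha/N$, or $q\le p+\alpha$ if the minimizer is bounded (\cite{CM1,CM2,BCM}). Such conditions cannot be dropped in general (\cite{Zh1,ELM,FMM,BDS}). In Zhikov's checkerboard example, $\pp$ takes two values on the four quadrants of the plane and a minimizer is discontinuous.

We show that none of these conditions is needed if the roughness of the integrand is confined to one direction. The geometry is described by the following assumption.
\begin{itemize}
\item[\hyp{\Omega}{}] \textit{$\Omega$ is an open subset of $\R^N$, $N\ge2$, and $\rho\in W^{2,\infty}_{\rm loc}(\Omega)$ satisfies $D\rho\ne0$ everywhere.}
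\end{itemize}
We call the level sets of $\rho$ the \emph{layers}. Our main result, Theorem~\ref{thm:main}, says that local minimizers are locally Lipschitz continuous as soon as the integrand is Lipschitz continuous along the layers. For instance, in \eqref{models} one may take any measurable $\pp=\pp(x_N)$ with values in $[p,q]$, or any bounded measurable $a=a(x_N)\ge0$, whatever $1<p\le q<\infty$ are.

The comparison proof of \cite{BBC} flattens the interface and then rests on two observations. A subsolution can be regularized in the tangent variables alone, by convexity. Moreover, coercivity in the normal direction turns a bound on the tangential derivatives into a bound on the whole gradient. We follow the same plan. In Section~\ref{sec:reg} we show that minimizers are bounded, and we use a tangential mollification to approximate them in energy by Lipschitz functions. In Section~\ref{sec:pde} we differentiate the Euler--Lagrange equation of a smooth problem in the tangent directions only. This gives a bound on the gradient in every $L^\beta$ and on its tangential part in $L^\infty$.

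The main difference with \cite{BBC} lies in the control of the normal derivative. For a first-order equation it is a pointwise consequence of coercivity. Here the equation only says that the normal flux $\sigma$ has small mean oscillation where it is large. If $|\sigma|$ is of size $M$, the linearized equation has an ellipticity ratio which may be a large power of $M$, so that the usual perturbation arguments fail. We overcome this by a linear estimate, proved in the Appendix, in which the admissible size of the perturbation does not depend on the contrast between the layers. The proof of the theorem is completed in Section~\ref{sec:result}, and Section~\ref{sec:FRE} discusses its scope.

We end with the related literature. Regularity under $(p,q)$-growth goes back to Marcellini \cite{Ma}. The general theories of H\"ast\"o and Ok \cite{HO} and of De Filippis and Mingione \cite{DM} rely on continuity assumptions in $x$ which exclude a jump of the exponent. The problem with two exponents separated by an interface was introduced by Acerbi and Fusco \cite{AF}, who obtained H\"older continuity of minimizers; see Alkhutov \cite{Al} and Alkhutov and Surnachev \cite{AS} for H\"older estimates and Harnack inequalities with a flat interface. To the best of our knowledge, Lipschitz continuity was not known for this problem, even with two constant exponents.

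When all the layers have the \emph{same} growth, much more is known. Gradient bounds for linear laminates are due to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}; see also \cite{LN}. Nonlinearities which are measurable in one variable were treated by Byun and Kim \cite{BK}, Kim \cite{Kim} and Byun and Lee \cite{BL}, for quadratic, power and Orlicz growth respectively. These works are the closest to ours, and the use of the normal flux in place of the normal derivative comes from them. We also borrow the idea of trading boundedness of $u$ for integrability of $Du$ (\cite{Ch,BB}), the local boundedness argument for nonuniformly elliptic linear equations (\cite{Tr}), and linearization around a nondegenerate gradient (\cite{DF}).

\section{The variational problem}\label{sec:pb}

\noindent\textsc{The integrand ---} We consider
$$\Phi(x,s)=\int_0^s r\lambda(x,r)\,dr\,,\qquad x\in\Omega,\ s\ge0\,,$$
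where $\lambda:\Omega\times(0,\infty)\to(0,\infty)$ is a Borel function which is $C^1$ in its second variable. The \emph{local exponent} of $\Phi$ is
$$\pi(x,s):=2+\frac{s\,\partial_s\lambda(x,s)}{\lambda(x,s)}=1+\frac{s\,\partial_s^2\Phi(x,s)}{\partial_s\Phi(x,s)}\,.$$
We assume that there are $1<p\le q<\infty$ and $\Lambda\ge1$ such that, for all $x,y\in\Omega$ and $s,s'>0$:
\begin{itemize}
\item[\hyp{\Phi}{1}] \textit{$p\le\pi(x,s)\le q$ and $\Lambda^{-1}\le\lambda(x,1)\le\Lambda$.}
\item[\hyp{\Phi}{2}] \textit{$|\pi(x,s)-\pi(x,s')|\le\Lambda|\log(s/s')|$.}
\item[\hyp{\Phi}{3}] \textit{If $\rho(x)=\rho(y)$, then $|\lambda(x,1)-\lambda(y,1)|+|\pi(x,s)-\pi(y,s)|\le\Lambda|x-y|$.}
\end{itemize}
We write \hyp{\Phi}{} for these three assumptions together. They never compare two different layers. For $\Phi=s^{\pp(x)}$ we have $\pi(x,s)=\lambda(x,1)=\pp(x)$, so \hyp{\Phi}{} means that $p\le\pp\le q$ and that $\pp$ is uniformly Lipschitz continuous along the layers. For $\Phi=s^p+a(x)s^q$ we have
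$$\pi=p+(q-p)\frac{q\,a(x)s^{q-p}}{p+q\,a(x)s^{q-p}}\,,$$
so \hyp{\Phi}{} holds if $a(x)=a_0(\rho(x))e^{a_1(x)}$, with $a_0\ge0$ bounded and Borel and $a_1$ bounded and Lipschitz continuous.

Enlarging the interval $[p,q]$, we always assume that $p\le2\le q$. By \hyp{\Phi}{1}, $s^{2-p}\lambda$ and $s^{-p}\Phi$ are nondecreasing in $s$, while $s^{2-q}\lambda$ and $s^{-q}\Phi$ are nonincreasing. Also $\Phi(x,\cdot)$ is strictly convex and comparable to $s^2\lambda(x,s)$. We use these facts without further mention.

\medskip
\noindent\textsc{Minimizers ---} A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a \emph{local minimizer} if $\Phi(\cdot,|Du|)\in L^1_{\rm loc}(\Omega)$ and
$$\int_{{\rm supp}\,\varphi}\Phi(x,|Du|)\,dx\le\int_{{\rm supp}\,\varphi}\Phi(x,|Du+D\varphi|)\,dx$$
for every $\varphi\in W^{1,1}(\Omega)$ with compact support.

\begin{theorem}\label{thm:main}
Assume \hyp{\Omega}{} and \hyp{\Phi}{}. Then every local minimizer $u$ is locally Lipschitz continuous in $\Omega$. If $\Omega'\Subset\Omega''\Subset\Omega$ are open sets, then $\|Du\|_{L^\infty(\Omega')}$ is bounded by a constant which depends only on $N,p,q,\Lambda,\rho,\Omega',\Omega''$ and on an upper bound for $\int_{\Omega''}\Phi(x,|Du|)\,dx$.
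\end{theorem}

\noindent\textsc{Flat layers ---} We write $x=(x',x_N)$, we denote by $D'$ the gradient in $x'$, and we set $Q_r(y)=y+(-r,r)^N$ and $Q_r=Q_r(0)$. Let $x_0\in\Omega$. Up to a permutation of the coordinates, $\Psi(x)=(x',\rho(x))$ is a $W^{2,\infty}$-diffeomorphism near $x_0$. For $R>0$ small, we replace $u$ by $y\mapsto R^{-1}u(\Psi^{-1}(\Psi(x_0)+Ry))$, and we absorb the Jacobian of $\Psi$ into $\Phi$. The new function is a local minimizer, in a neighborhood of $\overline{Q_4}$, of
\begin{equation}\label{flat}
\int F(x,Du)\,dx\,,\qquad F(x,\xi):=\Phi\big(x,|B(x)\xi|\big)\,,
\end{equation}
where $B$ is the transpose of $D\Psi$ in the new variables. After increasing $\Lambda$, the new $\Phi$ satisfies \hyp{\Phi}{} with $\rho(x)=x_N$, and $|B|$, $|B^{-1}|$ and the Lipschitz constant of $B$ are at most $\Lambda$. By taking $R$ small we also ensure that
$$|\pi(x,s)-\pi(y,s)|\le\e_0:=\min\Big(p-1,\frac1{3N}\Big)\quad\text{if }x_N=y_N\,.$$
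Since $\log\lambda(x,s)=\log\lambda(x,1)+\int_1^s(\pi(x,r)-2)\,dr/r$, it follows that
\begin{equation}\label{tang}
\Phi(x,s)\le C\,s^{\min(\e_0,\Lambda|x-y|)}\,\Phi(y,s)\quad\text{if }x_N=y_N\text{ and }s\ge1\,.
\end{equation}
Finally we subtract a constant so that $\int_{Q_4}u=0$.

It is enough to bound $Du$ near the origin in this setting. From now on, $C$ and $c$ denote positive constants which depend only on $N,p,q,\Lambda$ and on an upper bound for $\int_{Q_4}\Phi(x,|Du|)$. We call these quantities the \emph{data}, and we write $X\approx Y$ for $cY\le X\le CY$. Note that $F(x,\xi)\approx\Phi(x,|\xi|)$ and $\|u\|_{W^{1,p}(Q_4)}\le C$.

\section{Boundedness and tangential regularization}\label{sec:reg}

We start with De Giorgi's iteration, in which $x_N$ plays the part of time in a parabolic problem. This is the reason why no bound on $q/p$ appears.

\begin{lemma}\label{lem:bounded}
Assume that $u$ is a local minimizer of \eqref{flat}, normalized as above. Then $\|u\|_{L^\infty(Q_3)}\le C$.
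\end{lemma}

\begin{proof}
\noindent\textsc{Step 1 ---} Set $\Gamma(t,s):=\int_0^s r\lambda((0,t),r)(1+r)^{-\e_0}\,dr$. Since $\e_0\le p-1$, this function is convex in $s$, and
$$s\,\partial_s\Gamma(t,s)\approx\Gamma(t,s)\approx\Phi((0,t),s)(1+s)^{-\e_0}\,.$$
By \eqref{tang},
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma(x_N,s)&\le C\big(1+\Phi(x,s)\big)&&\text{for }s\ge0\,,\\
1+\Phi(x,s)&\le C\,\Gamma(x_N,s)\,s^{2\e_0}&&\text{for }s\ge1\,.
\end{aligned}
\end{equation}
Let $0\le z\in W^{1,1}(Q_4)$ and $Q'=(-4,4)^{N-1}$. On almost every slice $\{x_N=t\}$ we have
$$|D'\Gamma(t,z)|=\partial_s\Gamma(t,z)|D'z|\le C\big(\Gamma(t,z)+\Gamma(t,|D'z|)\big)\,,\qquad\int_{Q'}z(x',t)\,dx'\le C\|z\|_{W^{1,1}(Q_4)}\,.$$
Moreover $W^{1,1}(Q')\subset L^{1/(1-3\e_0)}(Q')$, because $3\e_0\le1/N$. We apply H\"older's inequality and this embedding on each slice, and we integrate in $t$. This gives
\begin{equation}\label{embed}
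\int_{Q_4}\Gamma(x_N,z)\,z^{3\e_0}\le C\|z\|_{W^{1,1}(Q_4)}^{3\e_0}\int_{Q_4}\big(\Gamma(x_N,z)+\Gamma(x_N,|D'z|)\big)\,.
\end{equation}

The mean $\bar u(t)$ of $u(\cdot,t)$ over $Q'$ satisfies $|\bar u|\le C\|u\|_{W^{1,1}(Q_4)}\le C$. We also have the classical bound $|u(x',t)-\bar u(t)|\le C\int_{Q'}|D'u(y',t)||x'-y'|^{2-N}dy'$. By Jensen's inequality on each slice and \eqref{Gamma}, $\int_{Q_4}\Gamma(x_N,|u|)\le C$. Now \eqref{embed} and \eqref{Gamma} show that $\int_{Q_4}\Phi(x,|u|)\le C$.

\smallskip
\noindent\textsc{Step 2 ---} For $k\ge1$ and $j\ge0$ we set $R_j=3+2^{-j}$, $v_j=(u-k+2^{-j}k)_+$ and
$$E_j=\{v_j>0\}\cap Q_{R_j}\,,\qquad Y_j=\int_{E_j}\big(1+\Phi(x,v_j)\big)\,.$$
Thus $Y_0\le C$. Let $\eta$ be a cut-off function in $Q_{R_j}$, equal to $1$ on $Q_{R_{j+1}}$, with $|D\eta|\le C2^j$, and let $z=\eta^qv_j$. On $E_j\cap\{\eta>0\}$,
$$D(u-z)=(1-\eta^q)Du+\eta^q\big(-qv_jD\eta/\eta\big)\,.$$
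By minimality and convexity, $\int_{E_j}\eta^qF(x,Du)\le C\int_{E_j}\Phi(x,v_j|D\eta|)$. Therefore
$$\int_{E_j}\big(1+\Phi(x,z)+\Phi(x,|Dz|)\big)\le C2^{jq}Y_j\,,$$
and \eqref{embed} yields $\int\Gamma(x_N,z)z^{3\e_0}\le C(2^{jq}Y_j)^{1+3\e_0}$.

On $E_{j+1}$ we have $z=v_j\ge\max(v_{j+1},2^{-j-1}k)$. Hence, on this set,
$$1+\Phi(x,v_{j+1})\le C2^{j(q+1)}k^{-\e_0}\,\Gamma(x_N,z)\,z^{3\e_0}\,.$$
Here we used \eqref{Gamma} where $z\ge1$, and $\Gamma(x_N,z)\ge cz^q$ where $z<1$. We obtain $Y_{j+1}\le Ck^{-\e_0}b^jY_j^{1+3\e_0}$ for some $b=b(q)$. If $k$ is larger than a constant depending on the data, then $Y_j\to0$, and so $u\le k$ in $Q_3$. The same argument applies to $-u$.
\end{proof}

The next lemma is the counterpart of the tangential mollification of \cite{BBC}. The bound \eqref{tang} is used as in Zhikov's proof of density \cite{Zh2}.

\begin{lemma}\label{lem:density}
There exist Lipschitz continuous functions $v_\tau$ on $Q_2$, with $|v_\tau|\le C$, such that $v_\tau\to u$ in $W^{1,1}(Q_2)$ and $\int_{Q_2}F(x,Dv_\tau)\to\int_{Q_2}F(x,Du)$ as $\tau\to0$.
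\end{lemma}

\begin{proof}
For $\tau<1/2$, let $\varrho_\tau$ be a standard mollifier in the variable $x'$ only, and let $u_\tau=u*\varrho_\tau$. The function $g(t):=\int_{(-3,3)^{N-1}}|\partial_Nu(x',t)|\,dx'$ belongs to $L^p(-3,3)$, and in $Q_2$
$$|D'u_\tau|\le C\tau^{-1}\,,\qquad|\partial_Nu_\tau|+|D'\partial_Nu_\tau|\le C\tau^{-N}g(x_N)\,.$$
Let $I_\tau=\{g>\tau^{-(N+1)/(p-1)}\}$. Then $\int_{I_\tau}g\le C\tau^{N+1}$. We define
$$v_\tau(x):=u_\tau(x)-\int_0^{x_N}\partial_Nu_\tau(x',t)\,\mathbf 1_{I_\tau}(t)\,dt\,.$$
We have $|v_\tau-u_\tau|+|D'v_\tau-D'u_\tau|\le C\tau$, and $\partial_Nv_\tau=\partial_Nu_\tau\mathbf 1_{\{x_N\notin I_\tau\}}$. Hence $v_\tau\to u$ in $W^{1,1}(Q_2)$, and
$$|Dv_\tau|\le C\tau^{-C}\,,\qquad|Dv_\tau|\le|Du|*\varrho_\tau+C\tau\,.$$

Fix $x$ such that $s:=|Dv_\tau(x)|\ge2$, and let $\tau$ be small. The second bound gives
$$s\le C\big(|Du|\mathbf 1_{\{|Du|>s/4\}}\big)*\varrho_\tau(x)\,.$$
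By the first bound and \eqref{tang}, $\Phi(x,s)\le C\Phi(y,s)$ if $y_N=x_N$ and $|y-x|\le\tau$. Moreover $\Phi(y,s)|Du(y)|/s\le C\Phi(y,|Du(y)|)$ if $|Du(y)|>s/4$. We conclude that, in all of $Q_2$,
$$F(x,Dv_\tau)\le C\big(1+\Phi(\cdot,|Du|)*\varrho_\tau(x)\big)\,.$$
The right-hand side converges in $L^1(Q_2)$, so Vitali's theorem gives the convergence of the energies.
\end{proof}

\section{The pde formulation of the problem}\label{sec:pde}

\noindent\textsc{Smooth problems ---} We approximate $F$ by smooth integrands with quadratic growth. We mollify $B$ and $\log\lambda(\cdot,1)$ in $x$, and $\pi$ in the variables $(x,\log s)$, at scale $1/n$. Then we multiply the mollified $\pi-2$ by $\chi_n(\log s)$, where $\chi_n$ is a cut-off function in $(-n-2,n+2)$ with $\chi_n=1$ on $[-n,n]$ and $|\chi_n'|\le1$. For $n$ large, this defines $B_n$, $\lambda_n$, $\Phi_n$ and $F_n$ for $x\in Q_3$. Since $p\le2\le q$, they satisfy \hyp{\Phi}{} and the bounds on $B$, with constants independent of $n$.

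The function $\lambda_n(x,\cdot)$ is constant near $0$ and near $\infty$. Hence $F_n$ is smooth, uniformly convex and has quadratic growth, with constants which do depend on $n$. Furthermore $F_n(x,\cdot)\to F(x,\cdot)$ locally uniformly for a.e.\ $x$, and $F_n(x,\xi)\le C(1+|\xi|^q)$.

In this section we drop the index $n$. We set $A=D_\xi F$ and $\AA=D^2_\xi F$, so that
$$A=\lambda(x,|B\xi|)B^TB\xi\,,\qquad\AA=\lambda(x,|B\xi|)\,B^T\Big(I+\big(\pi(x,|B\xi|)-2\big)\frac{B\xi\otimes B\xi}{|B\xi|^2}\Big)B\,.$$
Writing $\lambda=\lambda(x,|\xi|)$ and $\ell=|\xi|(1+|\log|\xi||)$, we deduce from \hyp{\Phi}{} that
\begin{gather}
c\lambda I\le\AA\le C\lambda I\,,\qquad|A|\le C\lambda|\xi|\,,\qquad A\cdot\xi\ge c\lambda|\xi|^2\,,\label{S1}\\
|D_{x'}A|\le C\lambda\ell\,,\qquad|D_{x'}\AA|\le C\lambda\ell/|\xi|\,,\qquad|D_\xi\AA|\le C\lambda/|\xi|\,.\label{S2}
\end{gather}
On $\{|\xi|\le2\}$, the quantities $\lambda|\xi|$, $\lambda\ell$ and $\lambda\ell^2$ are bounded by $C$. We fix $\sigma_1\le C$ such that $|A|\le\sigma_1$ when $|\xi|\le1$, and we set $m=q-1\ge1$. The bound $\lambda\le C|\xi|^{q-2}$, valid for $|\xi|\ge1$, can be written as
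\begin{equation}\label{sublin}
\lambda\le C(\lambda|\xi|)^{1-1/m}\quad\text{if }|\xi|\ge1\,.
\end{equation}

Coercivity in the normal direction takes the following form. By \eqref{S1}, there is $c_0>0$ such that
\begin{equation}\label{normal}
A_N(x,\xi)\,\xi_N\ge c\lambda|\xi|^2\quad\text{if }|\xi'|\le c_0|\xi|\,.
\end{equation}
Consequently, for every $\xi$,
\begin{equation}\label{normal2}
\lambda|\xi|\le C\big(|A_N(x,\xi)|+(1+|\xi'|)^m\big)\,.
\end{equation}

\begin{theorem}\label{thm:apriori}
Assume that $u\in C^\infty(Q_2)$ solves $\dv A(x,Du)=0$, and that $\|u\|_{L^\infty(Q_2)}$ and $\int_{Q_2}F(x,Du)$ are bounded in terms of the data. Then $|Du|\le C$ in $Q_{1/2}$, with $C$ independent of $n$.
\end{theorem}

The rest of the section is devoted to the proof. Unless other arguments are shown, $\lambda$, $\ell$ and $\AA$ are evaluated at $(x,Du(x))$. The tangential gradient and the normal flux are denoted by
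$$w:=D'u\,,\qquad\sigma:=A_N(x,Du)\,.$$
For $i<N$, we have $\partial_i[A(x,Du)]=\AA Dw_i+f_i$ with $|f_i|\le C\lambda\ell$, and
\begin{equation}\label{eq:w}
\dv(\AA Dw_i+f_i)=0\,.
\end{equation}
The equation for $u$ reads $\partial_N\sigma=-\sum_{i<N}\partial_i[A_i(x,Du)]$. Hence all the derivatives of $\sigma$ are controlled without differentiating $A$ in $x_N$:
\begin{equation}\label{Dsigma}
|D\sigma|\le C\lambda\big(|Dw|+\ell\big)\,.
\end{equation}

\subsection{Estimates in the tangent directions}

\begin{proposition}\label{prop:Lbeta}
For every $\beta<\infty$, we have $\|Du\|_{L^\beta(Q_{3/2})}+\|\sigma\|_{L^\beta(Q_{3/2})}\le C_\beta$.
\end{proposition}

\begin{proof}
Fix $\gamma_0>0$. For a constant $S\ge1$ to be chosen, we consider the $C^1$ function
$$Z:=S^2(1+|w|^2)^m+(|\sigma|-\sigma_1)_+^2\,.$$
By \eqref{normal2}, $\lambda|Du|\le CZ^{1/2}$ with $C$ independent of $S$. We claim that, given $\e>0$, we have for $S$ large
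\begin{equation}\label{small}
\lambda|w|\le\e Z^{1/2}\,.
\end{equation}
This is clear where $|w|\le c\e|Du|$ with $c$ small. Elsewhere $\lambda|w|\le\lambda|Du|\le C(1+|w|/\e)^m$, and it suffices to take $S$ large.

\smallskip
\noindent\textsc{Step 1 ---} Let $0\le\gamma\le\gamma_0$ and let $\eta$ be a cut-off function in $Q_2$. We test \eqref{eq:w} with $w_iZ^\gamma\eta^2$ and sum over $i<N$. Write $DZ=Z_1+Z_2$, according to the two terms of $Z$. The vector $Z_1$ is a positive multiple of $\sum_iw_iDw_i$. Therefore
$$\sum_iw_i\,\AA Dw_i\cdot Z_1\ge0\,,\qquad|w||Z_1|\le2mZ|Dw|\,.$$
By \eqref{Dsigma} and \eqref{small}, $|w||Z_2|\le C\e Z(|Dw|+\ell)$. So $Z_2$ contributes at most $C\gamma_0\e\int\lambda(|Dw|+\ell)^2Z^\gamma\eta^2$. We fix $\e$ small in terms of $\gamma_0$, and then $S$. From now on the constants may depend on $\gamma_0$. Young's inequality gives
\begin{equation}\label{cacc}
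\int\lambda|Dw|^2Z^\gamma\eta^2\le C\int\lambda Z^\gamma\big(\ell^2\eta^2+|Du|^2|D\eta|^2\big)\,.
\end{equation}

\noindent\textsc{Step 2 ---} Where $|\sigma|>\sigma_1$ we have $|Du|>1$, so that $\lambda\le CZ^{1/2-1/(2m)}$ by \eqref{sublin}. It follows that
$$|DZ|\le CZ^{1-1/(2m)}\big(|Dw|+\ell\big)\,.$$
We also have $Z^{1/(2m)}\le C(1+|Du|)$. We test the equation for $u$ with $uZ^{\gamma+1/m}\eta^2$. Since $|u|\le C$, we obtain
$$\int\lambda|Du|^2Z^{\gamma+\frac1m}\eta^2\le C\int\lambda|Du|Z^{\gamma+\frac1{2m}}\eta\,\Big(\big(|Dw|+\ell\big)\eta+|Du||D\eta|\Big)+C\int|D\eta|\,,$$
where the last term accounts for the set $\{|Du|\le1\}$. By Young's inequality and \eqref{cacc},
$$\int\lambda|Du|^2Z^{\gamma+\frac1m}\eta^2\le C\int\lambda Z^\gamma\big(\ell^2\eta^2+|Du|^2|D\eta|^2\big)+C\int|D\eta|\,.$$
Now $Z\ge c|Du|^{2(p-1)}$ where $|Du|\ge1$. Hence $C\lambda\ell^2Z^\gamma\le\frac12\lambda|Du|^2Z^{\gamma+1/m}+C'$, and we arrive at
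$$\int\lambda|Du|^2Z^{\gamma+\frac1m}\eta^2\le C\int\lambda|Du|^2Z^\gamma|D\eta|^2+C\int\big(1+|D\eta|\big)\,.$$
We start from the energy bound, which is the case $\gamma=0$, and iterate finitely many times on shrinking cubes. This gives $\int_{Q_{3/2}}\lambda|Du|^2Z^{\gamma_0}\le C$. Since $\gamma_0$ is arbitrary and $|\sigma|\le C(1+|Du|)^m$, the result follows.
\end{proof}

\begin{proposition}\label{prop:tang}
There is a constant $L\le C$ such that $|w|\le L$ in $Q_1$.
\end{proposition}

\begin{proof}
Let $i<N$, $k\ge1$ and $1\le r<R\le3/2$. Set $v=(w_i-k)_+$ and $E(k,R)=\{w_i>k\}\cap Q_R$. On $E(k,R)$ we have $|Du|\ge\max(1,v)$, so both $\lambda\ell^2$ and $1/\lambda$ are at most $C|Du|^{q+1}$. Let $\eta$ be a cut-off function in $Q_R$, equal to $1$ on $Q_r$, with $|D\eta|\le C/(R-r)$. Testing \eqref{eq:w} with $v\eta^2$, we get
$$\int\lambda|Dv|^2\eta^2\le\frac C{(R-r)^2}\int_{E(k,R)}|Du|^{q+1}\,.$$
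By the Cauchy--Schwarz inequality, H\"older's inequality and Proposition~\ref{prop:Lbeta},
$$\int|D(\eta v)|\le\frac C{R-r}\int_{E(k,R)}|Du|^{q+1}\le\frac C{R-r}\,|E(k,R)|^{1-\frac1{2N}}\,.$$
Sobolev's inequality then gives, for $k'>k$,
$$(k'-k)\,|E(k',r)|^{1-\frac1N}\le\frac C{R-r}\,|E(k,R)|^{1-\frac1{2N}}\,.$$
The exponent on the right is the larger one, so the standard iteration on levels and radii shows that $|E(k,1)|=0$ for some $k\le C$. We argue in the same way for $-w_i$.
\end{proof}

\subsection{Control in the normal direction}

In view of \eqref{normal2}, the next result completes the proof of Theorem~\ref{thm:apriori}.

\begin{proposition}\label{prop:normal}
We have $|\sigma|\le C$ in $Q_{1/2}$.
\end{proposition}

\begin{proof}
Let $x_0$ be a maximum point of $(1-\max_i|x_i|)\,|\sigma(x)|$ in $\overline{Q_1}$, and let $M=|\sigma(x_0)|$. We may assume that the maximum exceeds $2$, and it suffices to bound $M$. Since $A$ is odd in $\xi$, we may also assume that $\sigma(x_0)=M$. Writing $\Qc_r=Q_r(x_0)$, we have $\Qc_{1/M}\subset Q_1$ and $|\sigma|\le2M$ in $\Qc_{1/M}$.

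We argue by contradiction, assuming that $M$ exceeds a threshold which depends only on the data and which we increase finitely many times. The letter $\kappa\ge1$ denotes exponents which depend only on $N,p,q$. Finitely many of them occur, and in Step~4 $\kappa$ is the largest one. We use a further exponent $\nu\ge2\kappa+1$, which is fixed in Step~4 and on which $\kappa$ does not depend. Set $\alpha=1-1/m<1$. By \eqref{normal2} and \eqref{sublin}, in $\Qc_{1/M}$,
\begin{equation}\label{poly}
|Du|+\lambda\ell^2\le M^\kappa\,,\qquad\lambda\le CM^\alpha\ \text{ where }|Du|\ge1\,.
\end{equation}
Finally, we set $T=\max(\sigma,\sigma_1)$ and we denote by $T_r$ the mean of $T$ over $\Qc_r$.

\smallskip
\noindent\textsc{Step 1: a Caccioppoli inequality ---} Let $Q_r(y)\subset\Qc_{1/M}$ and $\bar w\in\R^{N-1}$ with $|\bar w|\le L$. Let $\eta$ be a cut-off function in $Q_r(y)$, equal to $1$ on $Q_{r/2}(y)$, with $r|D\eta|+r^2|D^2\eta|\le C$. By \eqref{eq:w},
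$$\sum_i\int(\AA Dw_i+f_i)\cdot Dw_i\,\eta^2=-\sum_i\int\partial_i[A(x,Du)]\cdot D(\eta^2)\,(w_i-\bar w_i)\,.$$
We split $A(x,Du)=V+W$ with $V=\vartheta(|Du|)A(x,Du)$, where $\vartheta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\partial_iW|\le C\lambda(|Dw|+\ell)\mathbf 1_{\{|Du|\ge1\}}$ for $i<N$. In the term containing $V$ we integrate by parts in $x_i$. The right-hand side is thus at most
$$\frac Cr\int_{\{|Du|\ge1\}}\lambda\big(|Dw|+\ell\big)|w-\bar w|\,\eta+C\int_{Q_r(y)\cap\{|Du|\le2\}}\Big(\frac1r\lambda|Du||Dw|\,\eta+\frac1{r^2}\Big)\,.$$
Young's inequality and \eqref{poly} give
$$r^2\mint_{Q_{r/2}(y)}\lambda|Dw|^2\le C\mint_{Q_r(y)}\big(M^\alpha|w-\bar w|^2+\mathbf 1_{\{|Du|\le2\}}\big)+M^\kappa r^2\,.$$
Now $DT=0$ a.e.\ on $\{|Du|\le1\}$, so $|DT|^2\le CM^\alpha\lambda(|Dw|^2+\ell^2)$ by \eqref{Dsigma}. Therefore
\begin{equation}\label{DT}
r^2\mint_{Q_{r/2}(y)}|DT|^2\le CM^\alpha\mint_{Q_r(y)}\big(M^\alpha|w-\bar w|^2+\mathbf 1_{\{|Du|\le2\}}\big)+M^\kappa r^2\,.
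\end{equation}

\noindent\textsc{Step 2: the flux varies slowly ---} We take $\bar w=0$ in \eqref{DT} and use Poincar\'e's inequality. We find that the mean oscillation of $T$ is at most $CM^\alpha$ on every cube contained in $\Qc_{r_*}$, where $r_*=M^{-\nu}/4$. Hence, for $r\le r_*$ and $0<\theta<1$,
\begin{equation}\label{drift}
|T_{\theta r}-T_r|\le CM^\alpha\big(1+|\log\theta|\big)\,.
\end{equation}
By the John--Nirenberg inequality \cite{JN}, for $r\le r_*$ and $h>0$,
\begin{equation}\label{JN}
\big|\{|T-T_r|\ge h\}\cap\Qc_r\big|\le C\exp(-chM^{-\alpha})\,|\Qc_r|\,.
\end{equation}
Proposition~\ref{prop:Lbeta} with $\beta=2\nu N$ gives $T_{r_*/2}\le CM^{1/2}<M/2$. On the other hand $T_r\to M$ as $r\to0$. So there is $r_0\le r_*$ such that
$$T_{r_0/2}=M/2\,.$$
We are going to show that $T_r$ stays close to $M/2$ along a sequence $r\to0$, which is absurd.

Let $\delta\in(0,1/4)$ be a small constant, to be fixed in Step~3. For $r\le r_0$ we set
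$$X=\{|\sigma-M/2|>\delta M\}\,,\qquad\omega(r)=\frac{|X\cap\Qc_r|}{|\Qc_r|}\,,\qquad E(r)=\min_{\bar w}\mint_{\Qc_r}|w-\bar w|^2\,,$$
and $Y(r)=E(r)+\omega(r)+r$. Since $\{|Du|\le2\}\subset X$, inequality \eqref{DT} yields
\begin{equation}\label{DT2}
r^2\mint_{\Qc_{r/2}}|DT|^2\le M^\kappa Y(r)\,.
\end{equation}

\noindent\textsc{Step 3: linearization ---} For $x\in\Qc_{r_0}$ we write $\bar x=(x_0',x_N)$. Let $\zeta=\zeta(x_N)>0$ be the solution of $A_N(\bar x,\zeta e_N)=M/2$, and set
$$\mu(x_N)=\lambda(\bar x,\zeta)\,,\qquad\BB_0(x_N)=\AA(\bar x,\zeta e_N)\,.$$
Then $\mu\zeta\approx M$, $cM^{1/m}\le\zeta\le M^\kappa$ and $M^{-\kappa}\le\mu\le M^\kappa$. We claim that
\begin{equation}\label{close}
|Du(x)-\zeta(x_N)e_N|\le C\delta\,\zeta(x_N)\quad\text{for }x\in\Qc_{r_0}\setminus X\,.
\end{equation}
Indeed, \eqref{S2} gives $|A(x,Du(x))-A(\bar x,Du(x))|\le M^\kappa r_0\le1$. So $A_N(\bar x,Du(x))$ is comparable to $M$ and lies within $2\delta M$ of $M/2$. In particular $|Du(x)|\ge cM^{1/m}$, which is much larger than $L$. By \eqref{normal}, $\partial_Nu(x)>0$ and $\lambda(\bar x,|Du(x)|)|Du(x)|\approx M\approx\mu\zeta$. Since $s^{2-p}\lambda(\bar x,s)$ is nondecreasing, it follows that $\partial_Nu(x)\approx\zeta$. Thus $\AA(\bar x,\cdot)\approx\mu I$ on the segment joining $\zeta e_N$ to $Du(x)$. Integrating along this segment, we get $\mu|\partial_Nu(x)-\zeta|\le C(\delta M+\mu L)$, and \eqref{close} follows for $M$ large.

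If $\delta$ is small and $|\xi-\zeta e_N|\le C\delta\zeta$, then \eqref{S2} and $\nu\ge2\kappa+1$ give
\begin{equation}\label{closeA}
|\AA(x,\xi)-\BB_0(x_N)|\le C\delta\mu+M^\kappa r_0\le C\delta\mu\,.
\end{equation}
We now fix $\delta$ so small that $C\delta\le\delta_0$, where $\delta_0$ is given by Lemma~\ref{lem:linear} for the ellipticity constants in \eqref{S1}. The essential point is that $\delta$ does not depend on $M$.

Let $r\le r_0$ and $0<\theta\le1/16$. Let $h=(h',0)$ with $|h|\le\theta r$, and let $\bar w$ be the mean of $w$ over $\Qc_r$. In $\Qc_{r/4}$ we consider
$$v_h(x):=u(x+h)-u(x)-\bar w\cdot h'\,,$$
which satisfies $\int_{\Qc_{r/4}}v_h^2\le|h|^2|\Qc_r|\,E(r)$. We write
$$A\big(x+h,Du(x+h)\big)-A\big(x,Du(x)\big)=\BB(x)Dv_h+G\,,$$
where $\BB(x)=\int_0^1\AA(x,Du(x)+sDv_h(x))\,ds$ if neither $x$ nor $x+h$ belongs to $X$, and $\BB(x)=\BB_0(x_N)$ otherwise. Then $\dv(\BB Dv_h+G)=0$. The points $x$ and $x+h$ lie in the same layer, so \eqref{close} and \eqref{closeA} give $|\BB-\BB_0|\le\delta_0\mu$. By \eqref{S2} and \eqref{poly},
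$$|G(x)|\le M^\kappa\big(r+\mathbf 1_X(x)+\mathbf 1_X(x+h)\big)\,.$$
We apply Lemma~\ref{lem:linear} in $\Qc_{r/4}$ with $K=M^\kappa$ and obtain
$$\mint_{\Qc_{\theta r}}|Dv_h|^2\le M^\kappa\Big(\theta^{1/2}E(r)+\theta^{-N}\big(\omega(r/2)+r^2\big)\Big)\,.$$
For $i<N$ we have the identity
$$w_i=\bar w_i+\frac{v_{\theta re_i}}{\theta r}-\frac1{\theta r}\int_0^{\theta r}\partial_iv_{se_i}\,ds\,.$$
Applying Poincar\'e's inequality to $v_{\theta re_i}$, we deduce that $E(\theta r)\le C\sup_h\mint_{\Qc_{\theta r}}|Dv_h|^2$. Since $\omega(\theta r)\le\theta^{-N}\omega(r/2)$, we have proved that
\begin{equation}\label{decay}
Y(\theta r)\le M^\kappa\Big(\theta^{1/2}Y(r)+\theta^{-N}\big(\omega(r/2)+r^2\big)\Big)\,.
\end{equation}

\noindent\textsc{Step 4: iteration ---} Suppose that $r\le r_0$ satisfies
\begin{equation}\label{good}
|T_{r/2}-M/2|\le\delta M/2\,.
\end{equation}
Then $|T-T_{r/2}|\ge\delta M/2\ge1$ on $X$. The Sobolev--Poincar\'e inequality with exponent $2N/(N-1)$ and \eqref{DT2} give
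$$\omega(r/2)^{1-1/N}\le M^\kappa Y(r)\,.$$
On the other hand, $\omega(r/2)^{1/N}\le C\exp(-cM^{1-\alpha})$ by \eqref{JN}. Multiplying these bounds, we get for $M$ large
$$\omega(r/2)\le\exp\big(-M^{(1-\alpha)/2}\big)\,Y(r)\,.$$
We also have $r^2\le M^{-\nu}Y(r)$. We choose
$$\theta=M^{-2\kappa-4}\,,\qquad\nu=\kappa+N(2\kappa+4)+2\,.$$
For $M$ large, \eqref{decay} then shows that \eqref{good} implies $Y(\theta r)\le M^{-1}Y(r)$. Besides, for every $r\le r_0$, we deduce from \eqref{drift}, \eqref{DT2} and Poincar\'e's inequality that
$$|T_{\theta r/2}-T_{r/2}|\le\min\big(CM^\alpha\log M,\ M^\nu Y(r)^{1/2}\big)\,.$$

Let $r_j=\theta^jr_0$. Condition \eqref{good} holds for $r_0$, and $Y(r_0)\le C$. If \eqref{good} holds for $r_0,\dots,r_j$, then $Y(r_i)\le CM^{-i}$ for $i\le j$. Hence
$$|T_{r_{j+1}/2}-M/2|\le C\sum_{i\ge0}\min\big(M^\alpha\log M,\ M^{\nu-i/2}\big)\le CM^\alpha\log M\,.$$
Since $\alpha<1$, the right-hand side is at most $\delta M/2$ for $M$ large, uniformly in $j$. So \eqref{good} holds for every $r_j$. But $T_{r_j/2}\to T(x_0)=M$ as $j\to\infty$, a contradiction.
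\end{proof}

\section{Regularity result}\label{sec:result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a local minimizer of \eqref{flat}, normalized as in Section~\ref{sec:pb}. Let $v_j=v_{\tau_j}$, with $\tau_j\to0$, be given by Lemma~\ref{lem:density}. Each $v_j$ is Lipschitz continuous. By dominated convergence, we can therefore choose $n_j\to\infty$ such that
$$\int_{Q_2}F_{n_j}(x,Dv_j)\to\int_{Q_2}F(x,Du)\,.$$
Let $u_j$ be the minimizer of $\int_{Q_2}F_{n_j}(x,D\,\cdot\,)$ in $v_j+H^1_0(Q_2)$. By truncation, $\|u_j\|_\infty\le\|v_j\|_\infty\le C$. By the classical theory for smooth uniformly convex integrands with quadratic growth \cite[Chapter~8]{Giu}, $u_j\in C^\infty(Q_2)$.

For $j$ large, the energies of the $u_j$ are bounded by $C$. Up to a subsequence, $u_j\rightharpoonup\bar u$ in $W^{1,p}(Q_2)$, and $\bar u-u\in W^{1,1}_0(Q_2)$. Theorem~\ref{thm:apriori} gives $|Du_j|\le C$ in $Q_{1/2}$. The bounds \eqref{S1}--\eqref{S2} are preserved by translations and by the dilations $u\mapsto R^{-1}u(R\,\cdot)$ with $R\le1$. So the same theorem bounds $Du_j$ in $Q_s$, uniformly in $j$, for every $s<2$. It follows that
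$$\int_{Q_s}|F_{n_j}(x,Du_j)-F(x,Du_j)|\to0\,.$$
By weak lower semicontinuity,
$$\int_{Q_s}F(x,D\bar u)\le\liminf_j\int_{Q_s}F_{n_j}(x,Du_j)\le\int_{Q_2}F(x,Du)\,.$$
Letting $s\to2$, we see that the energy of $\bar u$ in $Q_2$ does not exceed that of $u$. Since $u$ is a minimizer and $F$ is strictly convex in $\xi$, we have $\bar u=u$. Thus $|Du|\le C$ a.e.\ in $Q_{1/2}$. We return to the original variables and cover $\overline{\Omega'}$ by finitely many such neighborhoods.
\end{proof}

We record the consequences for the integrals \eqref{models}.

\begin{corollary}\label{cor}
Let $1<p\le q<\infty$. Local minimizers are locally Lipschitz continuous in each of the following cases.
\begin{itemize}
\item[\rm(i)] The integrand is $|Du|^{\pp(x)}$, where $p\le\pp\le q$ and $\pp$ is Lipschitz continuous on each side of a $W^{2,\infty}$-hypersurface, with an arbitrary jump across it.
\item[\rm(ii)] The integrand is $|Du|^{\pp(\rho(x))}$, where $\rho$ satisfies \hyp{\Omega}{} and $\pp:\R\to[p,q]$ is a Borel function.
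\item[\rm(iii)] The integrand is $|Du|^p+a(\rho(x))|Du|^q$, where $\rho$ satisfies \hyp{\Omega}{} and $a\ge0$ is a bounded Borel function.
\end{itemize}
\end{corollary}

\begin{proof}
The statement is local. In case (i), we take for $\rho$ the signed distance to the hypersurface near it, and $\rho(x)=x_N$ away from it. On the hypersurface itself we define $\pp$ as one of its two traces. In all three cases, \hyp{\Phi}{} was checked in Section~\ref{sec:pb}.
\end{proof}

\section{Further Remarks and Extensions}\label{sec:FRE}

The constant in Theorem~\ref{thm:main} does not depend on the number or the thickness of the layers. In particular, minimizers for the laminates $\Phi(x_N/\e,|Du|)$ with bounded energies satisfy interior Lipschitz estimates which are uniform in $\e$. Since the proof is carried out for \eqref{flat}, it also covers integrands $\Phi(x,|B(x)Du|)$ with an invertible Lipschitz matrix $B$.

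The conclusion cannot be improved to $C^1$. For the integrand $|Du|^{\pp(x_N)}$, the function
$$u(x)=\int_0^{x_N}\pp(t)^{-1/(\pp(t)-1)}\,dt$$
has constant flux and is a local minimizer, and its derivative jumps wherever $\pp$ does. Nor can one allow roughness in two directions, as Zhikov's checkerboard shows (\cite{Zh1,Zh2}).

Three questions are not settled here. We do not prove that the tangential gradient and the normal flux are continuous. We do not treat layers, or a dependence along the layers, which are less regular than in \hyp{\Omega}{} and \hyp{\Phi}{3}. Finally, our proof is restricted to scalar minimizers.

\section{Appendix: linear equations with layered coefficients}

In the following estimate the contrast $K$ between the layers affects the constant, but neither the exponent nor the admissible size $\delta_0$ of the perturbation. The proof is Campanato's freezing argument, run on cylinders which shrink in the tangent directions while keeping most of their height.

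\begin{lemma}\label{lem:linear}
For every $\Lambda_0\ge1$ there exist $\delta_0,C_0>0$, depending only on $N$ and $\Lambda_0$, with the following property. Assume that $\mu(x_N)$, $\BB_0(x_N)$ and $\BB(x)$ are measurable in $Q_r$, that $\BB_0$ is symmetric, and that
$$K^{-1}\le\mu\le K\,,\qquad\Lambda_0^{-1}\mu I\le\BB_0\le\Lambda_0\mu I\,,\qquad|\BB-\BB_0|\le\delta_0\mu\,.$$
If $v\in H^1(Q_r)$ solves $\dv(\BB Dv+G)=0$ with $G\in L^2(Q_r)$, then for $0<s\le r/4$
$$\int_{Q_s}|Dv|^2\le C_0K^2\Big(\Big(\frac sr\Big)^{N-\frac32}\frac1{r^2}\int_{Q_r}v^2+\int_{Q_r}|G|^2\Big)\,.$$
\end{lemma}

\begin{proof}
Here $C$ depends only on $N$ and $\Lambda_0$. We write $\Cc(s,H)=(-s,s)^{N-1}\times(-H,H)$.

\smallskip
\noindent\textsc{Step 1 ---} Let $H>s$, and let $z\in H^1(\Cc(s,H))$ solve $\dv(\BB_0Dz)=0$. Since $\BB_0$ depends only on $x_N$, difference quotients show that all the tangential derivatives of $z$ are $H^1_{\rm loc}$ solutions of the same equation. Every solution $\tilde z$ satisfies $\int\mu|D\tilde z|^2\eta^2\le C\int\mu\tilde z^2|D\eta|^2$ for cut-off functions $\eta$, with $C$ independent of $\mu$. Using this on nested cylinders, we get
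$$s^{2j}\int_{\Cc(s/2,H-s)}\mu\,|(D')^jDz|^2\le C\int_{\Cc(s,H)}\mu|Dz|^2\,,\qquad0\le j\le N\,.$$
For almost every $x_N$, Sobolev's inequality in $x'$ gives
$$\sup_{x'\in(-s/2,s/2)^{N-1}}|Dz(x',x_N)|^2\le Cs^{1-N}\sum_{j=0}^Ns^{2j}\int_{(-s/2,s/2)^{N-1}}|(D')^jDz(x',x_N)|^2\,dx'\,.$$
We multiply by $\mu(x_N)$ and integrate. For $\tau\le1/2$ this yields
\begin{equation}\label{frozen}
\int_{\Cc(\tau s,H-s)}\mu|Dz|^2\le C\tau^{N-1}\int_{\Cc(s,H)}\mu|Dz|^2\,.
\end{equation}

\noindent\textsc{Step 2 ---} Set $s_j=\tau^jr/4$, $H_0=3r/4$ and $H_{j+1}=H_j-s_j$. Then $H_j\ge r/4$ for all $j$. Let
$$\Cc_j=\Cc(s_j,H_j)\,,\qquad\psi_j=\int_{\Cc_j}\mu|Dv|^2\,,\qquad\mathcal G=\int_{Q_r}\frac{|G|^2}\mu\,.$$
Let $z\in v+H^1_0(\Cc_j)$ solve $\dv(\BB_0Dz)=0$. Testing both equations with $v-z$, we find
$$\int_{\Cc_j}\mu|D(v-z)|^2\le C\big(\delta_0^2\psi_j+\mathcal G\big)\,.$$
Together with \eqref{frozen}, this gives, for $\delta_0\le1$,
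$$\psi_{j+1}\le C\big(\tau^{N-1}+\delta_0^2\big)\psi_j+C\mathcal G\,.$$
We fix $\tau\le1/4$, and then $\delta_0\le1/(2\Lambda_0)$, so that $C(\tau^{N-1}+\delta_0^2)\le\tau^{N-3/2}$. As $\tau^{N-3/2}\le1/2$, iteration gives $\psi_j\le\tau^{j(N-3/2)}\psi_0+C\mathcal G$. Caccioppoli's inequality for $v$ gives $\psi_0\le C(r^{-2}\int_{Q_r}\mu v^2+\mathcal G)$. If $s_{j+1}<s\le s_j$, then $Q_s\subset\Cc_j$, and the result follows from $K^{-1}\le\mu\le K$.
\end{proof}

\end{document}
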